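\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\IM}{I^{\mathfrak{m}}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Bases of unit cyclotomic multiple zeta values]
{Bases of unit cyclotomic multiple zeta values for $\mu_{2^n}$ and $\mu_{3^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

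\begin{abstract}
Let $N\geq 3$ be a power of $2$ or of $3$. We give an explicit set $S_N$ of $\varphi(N)/2+1$ roots of unity such that the iterated integrals from $0$ to $1$ of all words in $S_N$ form a basis of the motivic cyclotomic multiple zeta values for $\mu_N$. Up to sign, each basis element is a single unit cyclotomic multiple zeta value. No such set exists for any other $N\geq 3$. For $N=6$ we obtain a basis by forbidding one subword. The coefficients have odd denominators for $N=2^n$, and denominators prime to $3$ for $N=3,6$. The proofs use the Galois action on pro-$p$ paths, reduced modulo $p$.
\end{abstract}
\maketitle

\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification.} 11M32.\\
\emph{Keywords:} Multiple zeta values, mixed Tate motives, cyclotomic units.}

\section{Introduction}

Let $N\geq 3$, let $\mu_N$ be the group of $N$-th roots of unity, and put $\epsilon=e^{2\pi i/N}$ and $\rho=e^{2\pi i/3}$. A cyclotomic multiple zeta value for $\mu_N$ is a number
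\[
\zeta\binom{k_1,\cdots,k_r}{\epsilon_1,\cdots,\epsilon_r}=\sum_{0<n_1<\cdots<n_r}\frac{\epsilon_1^{n_1}\cdots\epsilon_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},\qquad k_j\geq1,\ \epsilon_j\in\mu_N,\ (k_r,\epsilon_r)\neq(1,1).
\]
Its weight is $k_1+\cdots+k_r$, and $\cZ_K$ denotes the $\Q$-span of the values of weight $K$. Following Li \cite{li}, we call it a \emph{unit} value if every $k_j$ is $1$. For $a_j\in\mu_N$ with $a_K\neq1$ put
\begin{equation}\label{iter}
I(a_1,\cdots,a_K)=\int\limits_{0<z_1<\cdots<z_K<1}\prod_{j=1}^K\frac{dz_j}{z_j-a_j}
=(-1)^K\zeta\binom{1,\ \cdots,\ \ 1,\ \ \ 1}{\frac{a_2}{a_1},\cdots,\frac{a_K}{a_{K-1}},\frac1{a_K}}.
\end{equation}
A unit value can therefore be indexed in two ways: by the poles $a_j$ of the integrand, or by the arguments $\epsilon_j$ of the series.

Let $\cH=\bigoplus_K\cH_K$ be the algebra of motivic cyclotomic multiple zeta values for $\mu_N$, and let $\IM(a_1,\cdots,a_K)\in\cH_K$ be the motivic version of \eqref{iter}. Deligne and Goncharov \cite{DG} bounded $\dim\cH_K$ from above. Deligne \cite{del} and Glanois \cite{gla} found bases for $N=2,3,4,8$ and for the unramified part of $N=6$. Hirose \cite{hir} extended this to all powers of $2$ and $3$. These bases involve arbitrarily large exponents $k_j$ and separate powers of $2\pi i$. Zhao predicted a basis made only of unit values, with one element for each word in a fixed alphabet. We quote his conjecture from \cite[Conjecture 1.1]{li}.

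\begin{conj}[Zhao]\label{zhao}
For $N=3,4$, the $2^K$ unit values of weight $K$ whose arguments $\epsilon_j$ all lie in $\{\epsilon,\epsilon^2\}$ form a basis of $\cZ_K$.
\end{conj}

The main theorem of Li \cite[Theorem 1.2]{li} says that the set of \emph{all} unit values of weight $K$ spans $\cZ_K$ for $N=2,3,4$. He derives it from Glanois's basis by a change of variables, and his generators are linear combinations of unit values multiplied by powers of $2\pi i$.

In this paper we find bases of the shape that Zhao predicted, with the alphabet imposed on the poles, for every power of $2$ or $3$. Define
\[
S_N=\begin{cases}
\{a\mid a^{N/4}=i\}\cup\{\epsilon^{-1}\}, & N=2^n,\ n\geq2,\\
\{a\mid a^{N/3}=\rho\}\cup\{\rho^{-1}\}, & N=3^n,\ n\geq1.
\end{cases}
\]
This set has $\varphi(N)/2+1$ elements. For $N=3,4$ it is $\{\epsilon,\epsilon^{-1}\}$.

\begin{Thm}\label{main}
Let $N\geq3$ be a power of $p\in\{2,3\}$, and let $K\geq1$.

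$(i)$ The elements $\IM(a_1,\cdots,a_K)$ with $a_1,\cdots,a_K\in S_N$ form a basis of $\cH_K$. In particular, every cyclotomic multiple zeta value of weight $K$ for $\mu_N$ is a $\Q$-linear combination of the unit values $I(a_1,\cdots,a_K)$, $a_j\in S_N$.

$(ii)$ If $p=2$ or $N=3$, the coordinates of every motivic cyclotomic multiple zeta value in this basis have denominators prime to $p$.
\end{Thm}

Thus $\cH$ is the shuffle algebra on the alphabet $S_N$. By Radford's theorem \cite{rad}, it is the polynomial algebra on the unit values attached to the Lyndon words in $S_N$. For $N=3,4$, Theorem \ref{main} replaces the $(N-1)N^{K-1}$ values in Li's theorem by the $2^K$ values
\[
\sum_{0<n_1<\cdots<n_K}\frac{\eta_1^{n_1}\eta_2^{n_2-n_1}\cdots\eta_K^{n_K-n_{K-1}}}{n_1n_2\cdots n_K},\qquad \eta_j\in\{\epsilon,\epsilon^{-1}\},
\]
among which there is no motivic relation. Linear independence of the complex numbers themselves is equivalent to the injectivity of the period map on $\cH_K$, which is open in general.

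The range of $N$ in Theorem \ref{main} cannot be enlarged.

\begin{Thm}\label{conv}
Suppose that $N\geq3$ is neither a power of $2$ nor a power of $3$. Then there is no set $S\subseteq\mu_N$ such that the unit values indexed by all words of length $K$ in $S$ form a basis of $\cZ_K$, or of $\cH_K$, for both $K=1$ and $K=2$. This holds for either way of indexing.
\end{Thm}

When $N$ is a prime power, the obstruction is the defect in weight two found by Goncharov \cite{gon1} for prime $N$; see also \cite{zhao} and \cite{hir}. For $N=6$, the first level with two prime factors, it is enough to forbid one subword.

\begin{Thm}\label{six}
Let $N=6$. The elements $\IM(a_1,\cdots,a_K)$ with $a_j\in\{\rho,\rho^2,-1\}$ and $(a_j,a_{j+1})\neq(-1,\rho^2)$ for all $j$ form a basis of $\cH_K$. The coordinates of every motivic cyclotomic multiple zeta value in this basis have denominators prime to $3$.
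\end{Thm}

We do not prove Conjecture \ref{zhao} itself, where the alphabet is imposed on the arguments of the series. Remark \ref{limit} explains why our method does not apply to it. For $N=4$ the conjecture discards the two arguments $1$ and $\epsilon^3$, and we can discard the first.

\begin{Thm}\label{four}
For $N=4$, every cyclotomic multiple zeta value of weight $K$ is a linear combination, with odd denominators, of the unit values of weight $K$ whose arguments $\epsilon_j$ all lie in $\{\epsilon,\epsilon^2,\epsilon^3\}$. The same holds for the motivic values.
\end{Thm}

Reduction modulo $p$ is also the key step in \cite{del}, \cite{gla} and \cite{hir}, where it is applied to the depth-graded motivic coaction. The depth grading is of little use for unit values: by \cite[Theorem 1.3]{li}, for $N=3,4$ they span at most two dimensions modulo lower depth. We reduce instead the action of the absolute Galois group on pro-$p$ paths. To first order this gives the weight one part of Goncharov's coproduct \cite{gon2}, except that roots of unity no longer contribute zero. These first order operators turn out to suffice in all weights. We use the upper bound of \cite{DG}, but none of the basis theorems quoted above.

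The power series expansion of this Galois action goes back to Ihara \cite{iha}, Deligne \cite{del89} and Wojtkowiak \cite{woj}. Sharifi \cite{sha} produced generators of higher weight from commutators with a generator of the cyclotomic Galois group, and the operator $y$ in Section \ref{mainsection} plays a similar role. The coset that makes up all but one letter of $S_N$, and the idea of using nilpotence modulo $p$ on it, come from Hirose \cite{hir}.

\section{Mixed Tate motives}

In this section we recall the facts that we need and prove a criterion for a set of words to give a basis. Put $k=\Q(\mu_N)\subset\C$ and $\Sigma=\{0\}\cup\mu_N$.

\subsection{Mixed Tate motives over cyclotomic fields}

Let $\Gamma\subset k^\times\otimes\Q$ be the span of the classes $[1-\eta]$, $1\neq\eta\in\mu_N$. Its dimension is $\varphi(N)/2+\kappa-1$, where $\kappa$ is the number of primes dividing $N$. Let $\mathcal{MT}_N$ be the Tannakian category of mixed Tate motives over $k$ with $\mathrm{Ext}^1(\Q(0),\Q(1))=\Gamma$, constructed in \cite[\S\S1--2]{DG}. It has a canonical graded fibre functor $\omega$ and a Betti fibre functor $V\mapsto V_B$. For each prime $p$, the group $\mathrm{Gal}(\overline k/k)$ acts functorially on $V_p=V_B\otimes\Q_p$.

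The Tannaka group for $\omega$ is $\mathbb{G}_m\ltimes\mathcal U$. The graded Lie algebra of $\mathcal U$ is free, with $\dim\Gamma$ generators in degree one and $\varphi(N)/2$ generators in each higher degree.

Let $\cP=\bigoplus_K\cP_K$ be the algebra of effective motivic periods of $\mathcal{MT}_N$ (see \cite{bro} and \cite[\S1]{hir}). Its elements are functions on the torsor of tensor isomorphisms between the two fibre functors. There is a graded isomorphism $\cP\cong\mathcal O(\mathcal U)\otimes\Q[\tau]$, where $\tau\in\cP_1$ is the motivic $2\pi i$. The numbers $d_K=\dim\cP_K$ are therefore the bounds of \cite[5.25]{DG}:
\begin{equation}\label{dim}
\sum_{K\geq0}d_KT^K=\frac1{1-(\varphi(N)/2+\kappa)T+(\kappa-1)T^2}.
\end{equation}

\subsection{Motivic cyclotomic multiple zeta values}\label{paths}

Let $dch$ be the straight path in $\C-\Sigma$ from the tangent vector $1$ at $0$ to the tangent vector $-1$ at $1$. For $a_j\in\Sigma$, let $\IM(a_1,\cdots,a_K)\in\cP_K$ be the motivic iterated integral of the forms $dz/(z-a_j)$ along $dch$. These elements span $\cH_K$ and satisfy the shuffle product formula. Every motivic cyclotomic multiple zeta value is one of them up to sign, and the period map sends $\cH_K$ onto $\cZ_K$.

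\begin{lem}\label{one}
We have $\cH_1=\cP_1$, and the period map $\cH_1\to\cZ_1$ is bijective.
\end{lem}
\begin{proof}
The space $\cZ_1$ contains $\log(1-\epsilon)-\log(1-\epsilon^{-1})$, which is a non-zero rational multiple of $\pi i$. It also contains the real numbers $\log|1-\eta|$. These span a space isomorphic to $\Gamma$, because $(1-\eta)/|1-\eta|$ is a root of unity. Hence $\dim\cZ_1\geq\dim\Gamma+1=d_1$.
\end{proof}

For a commutative ring $A$ put
\[
R(A)=A\langle e_s\mid s\in\Sigma\rangle[t],
\]
where the $e_s$ do not commute, $t$ is central, and all generators have weight one. The variable $t$ will record powers of $\tau$. To a monomial $m=e_{a_1}\cdots e_{a_r}t^j$ we attach the period
\[
\langle m\rangle=\IM(a_1,\cdots,a_r)\,\frac{(\tau/N)^j}{j!}\in\cP_{r+j}.
\]

We compose paths from left to right. Let $\Pi$ be the set of pairs consisting of a homotopy class of paths in $\C-\Sigma$ with the same ends as $dch$, and a homotopy class of paths in $\C^\times$ from $1$ to $\epsilon$. Let $\gamma\in\Pi$ be the pair formed by $dch$ and the shorter arc. The set $\Pi$ is a left torsor under the product of the two fundamental groups. The first group is free on positive loops $\ell_s$ around the points $s\in\Sigma$, and the second is generated by a positive loop $\ell_*$. Let $J$ be the augmentation ideal of the group ring of the product. Substituting $\ell_s-1$ for $e_s$ and $\ell_*-1$ for $t$, and applying the result to $\gamma$, gives an identification
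\begin{equation}\label{magnus}
R(A)_{\leq n}=A[\Pi]/J^{n+1}A[\Pi].
\end{equation}

By \cite[Th\'eor\`eme 4.4 and \S5]{DG}, there is an object $V_n$ of $\mathcal{MT}_N$ with the following properties.
\begin{itemize}
\item Its Betti realization is \eqref{magnus} for $A=\Q$, and the weight filtration is given by the powers of $J$.
\item The Galois action on $(V_n)_p$ is induced by the action on pro-$p$ \'etale paths. In particular it preserves the lattice \eqref{magnus} for $A=\Z_p$.
\item If $\omega(V_n)$ is identified with the associated graded space $R(\Q)_{\leq n}$, the universal comparison isomorphism sends $\gamma$ to $\sum_m\langle m\rangle m$.
\end{itemize}

Define
\[
\Omega_K=\Big\{\sum_{\mathrm{wt}(m)=K}f(\langle m\rangle)\,m\ \Big|\ f\in\mathrm{Hom}_\Q(\cP_K,\Q)\Big\}\subseteq R(\Q)_K.
\]
The space $\bigoplus_{K\leq n}\Omega_K$ is spanned by the images of $\gamma$ under all tensor isomorphisms from the Betti functor to $\omega$. It is thus stable under the Tannaka group, and equals $\omega(V'_n)$ for a subobject $V_n'\subseteq V_n$ whose Betti realization contains $\gamma$. The graded pieces of $(V'_n)_B$ are the $\Omega_K$, and $V'_n$ maps onto $V'_{n-1}$. Moreover
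\begin{equation}\label{rank}
\dim (V'_n)_B\leq d_0+d_1+\cdots+d_n.
\end{equation}

\subsection{Galois action modulo $p$}

Let $(p,q)$ be $(3,3)$ or $(2,4)$, and assume that $q\mid N$. Put $E=\Z[\mu_N,1/N]^\times$. Every homomorphism $\lambda:E\to\F_p$ satisfies $\lambda(-1)=0$, since $-1$ is a $p$-th power in $E$. We set $\lambda(0)=0$.

\begin{Def}
For such a $\lambda$, let $D_\lambda$ be the derivation of $R(\F_p)$ with
\[
D_\lambda(e_s)=\sum_{r\in\Sigma}\lambda(s-r)[e_r,e_s],\qquad D_\lambda(t)=0.
\]
Define a linear operator on $R(\F_p)$ by
\begin{equation}\label{sigma}
\sigma_\lambda(w)=D_\lambda(w)-\sum_{r\in\Sigma}\lambda(r)\,e_rw+\sum_{r\in\Sigma}\lambda(1-r)\,we_r+\lambda(\epsilon)\,tw.
\end{equation}
Let $O_K\subseteq R(\F_p)_K$ be the span of all elements $\sigma_{\lambda_1}\cdots\sigma_{\lambda_K}(1)$, and put $O=\bigoplus_KO_K$.
\end{Def}

For $g\in\mathrm{Gal}(\overline k/k)$, the Kummer character $\lambda_g:E\to\F_p$ is defined by $g(\alpha^{1/p})=e^{2\pi i\lambda_g(\alpha)/p}\alpha^{1/p}$. The map $E/E^p\to k^\times/k^{\times p}$ is injective, so by Kummer theory every $\lambda$ is of the form $\lambda_g$.

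\begin{lem}\label{galois}
Let $w\in R(\F_p)_K$ with $K\leq n$. Under \eqref{magnus},
\[
(g-1)w=\sigma_{\lambda_g}(w)+(\text{terms of weight}\geq K+2),
\]
where terms of weight greater than $n$ are discarded.
\end{lem}
\begin{proof}
Write $\lambda=\lambda_g$. Let $\delta$ be a path in $\C^\times$ from $\alpha\in E$ to $\beta\in E$; either end may also be read as a tangent vector at $0$. If $\delta$ transports $\alpha^{1/p}$ to $\beta^{1/p}$, then $g(\delta)$ transports $g(\alpha^{1/p})$ to $g(\beta^{1/p})$. So the loop $g(\delta)\delta^{-1}$ has winding number $\lambda(\beta)-\lambda(\alpha)$ modulo $p$.

Apply this to the arc from $1$ to $\epsilon$, and to the images of $dch$ under the maps $z\mapsto z-r$, $r\in\Sigma$. The tangent vectors are $\pm1$, which agrees with the convention $\lambda(0)=0$. Up to terms of weight at least two we get
\[
g(\gamma)=\Big(1+\sum_r\big(\lambda(1-r)-\lambda(r)\big)e_r+\lambda(\epsilon)t\Big)\gamma.
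\]

The loop $\ell_s$ is the conjugate of a small loop at $s$ by a path $\delta_s$ ending at the tangent vector $1$ at $s$. The small loop and $\ell_*$ are raised by $g$ to the power $\chi(g)$, where $\chi$ is the cyclotomic character \cite[\S15]{del89}. Hence $g(\ell_s)=h_s\ell_s^{\chi(g)}h_s^{-1}$ with $h_s=g(\delta_s)\delta_s^{-1}$. As above, $h_s$ has winding number $\lambda(s-r)-\lambda(r)$ around $r$, modulo $p$. Since $\chi(g)\equiv1\pmod q$, we have $(1+X)^{\chi(g)}\equiv1+X$ modulo $(p,X^3)$. Up to terms of weight at least three, the action on the group ring is therefore
\[
g(e_s)=e_s+D_\lambda(e_s)-\Big[\sum_r\lambda(r)e_r,\ e_s\Big],\qquad g(t)=t.
\]
Substituting these formulas in $g(w\gamma)=g(w)g(\gamma)$ gives \eqref{sigma}.
\end{proof}

\begin{prop}\label{crit}
Suppose that for every $K\geq0$ we have a set $B_K$ of $d_K$ monomials of weight $K$ such that the coordinate projection $O_K\to\F_p^{B_K}$ is surjective. Then $\{\langle m\rangle\mid m\in B_K\}$ is a basis of $\cP_K$. For every monomial $m'$ of weight $K$, the coordinates of $\langle m'\rangle$ in this basis have denominators prime to $p$.
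\end{prop}
\begin{proof}
Put $L_n=(V'_n)_p\cap R(\Z_p)_{\leq n}$ and $B_{\leq n}=B_0\cup\cdots\cup B_n$. The free $\Z_p$-module $L_n$ is Galois stable and contains $\gamma$. So it contains all elements $(g_1-1)\cdots(g_K-1)\gamma$. By Lemma \ref{galois}, the reduction of such an element modulo $p$ is $\sigma_{\lambda_{g_1}}\cdots\sigma_{\lambda_{g_K}}(1)$ plus terms of higher weight. The hypothesis then shows that the coordinate projection
\[
pr_n:L_n\longrightarrow\Z_p^{B_{\leq n}}
\]
is surjective modulo $p$, and hence surjective. By \eqref{rank} it is bijective.

Let $n\geq1$ and $m\in B_n$, and let $v_m\in L_n$ be the preimage of the corresponding unit vector. The image of $v_m$ in $L_{n-1}$ is killed by $pr_{n-1}$, so it is zero. Thus $v_m$ lies in the last step of the weight filtration of $(V'_n)_p$, which is $\Omega_n\otimes\Q_p$. This means that
\[
v_m=\sum_{\mathrm{wt}(m')=n}f_m(\langle m'\rangle)\,m'
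\]
for some linear map $f_m:\cP_n\to\Q_p$. For $m'\in B_n$, the number $f_m(\langle m'\rangle)$ is $1$ if $m'=m$ and $0$ otherwise. So the $d_n$ elements $\langle m\rangle$, $m\in B_n$, form a basis of $\cP_n$, and the $f_m$ are the coordinate functions. Finally, all coefficients of $v_m$ lie in $\Z_p$.
\end{proof}

\section{Main results}\label{mainsection}

In this section we prove Theorems \ref{main}, \ref{conv} and \ref{six}. We shall use three simple observations.

\begin{itemize}
\item[(a)] The ideals $(t)$ and $(e_s)$ are stable under every $\sigma_\lambda$. So for $S\subseteq\Sigma$ the operators act on the quotients $\F_p\langle e_S\rangle[t]$ and $\F_p\langle e_S\rangle$, where $e_S=\{e_s\mid s\in S\}$. They are given by \eqref{sigma} with all sums restricted to $S$.
\item[(b)] Consider a family of operators on $\F_p\langle e_S\rangle$ that raise the weight by one. If their images span the part of positive weight, then the monomials in these operators, applied to $1$, span $\F_p\langle e_S\rangle$. This follows by induction on the weight.
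\item[(c)] Suppose that we have a second grading, called the level, and that each operator of the family is replaced by its component of lowest level. If the monomials in the new operators, applied to $1$, are linearly independent, then the same is true for the original operators. To see this, take the part of lowest level of a relation.
\end{itemize}

\subsection{The cases $N=3$ and $N=4$}

\begin{prop}\label{small}
For $N=3,4$, the map $O\to\F_p\langle e_{S_N}\rangle$ is surjective.
\end{prop}
\begin{proof}
In each case we define two operators $x,y$ and apply (b). We write $\equiv$ for congruence modulo the sum of their images.

Let $N=3$. The elements $\rho$ and $\sqrt{-3}=\rho-\rho^2$ form a basis of $E/E^3$, and
\[
1-\rho=\rho^2\sqrt{-3},\qquad 1-\rho^2=-\rho\sqrt{-3}.
\]
Put $P=e_\rho+e_{\rho^2}$ and $Q=e_\rho-e_{\rho^2}$. Then $D_\lambda=\lambda(\sqrt{-3})\ad P$. Taking $(\lambda(\sqrt{-3}),\lambda(\rho))$ equal to $(1,0)$ and to $(0,1)$ gives the operators
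\begin{equation}\label{three}
x(w)=Pw,\qquad y(w)=-Qw-wQ.
\end{equation}
Hence $Q^nPw\equiv(-1)^nPwQ^n\equiv0$ for $n\geq0$, and $2Q^n\equiv0$ for $n\geq1$. This covers all non-empty words in $P$ and $Q$.

Let $N=4$. The elements $1-i$ and $1+i$ form a basis of $E/E^2$, and $\lambda(i)=\lambda(1+i)-\lambda(1-i)$. Since $i-(-i)=(1+i)^2$, we have $D_\lambda=0$. Put $P=e_i+e_{-i}$ and $Q=e_{-i}$. Taking $(\lambda(1-i),\lambda(1+i))$ equal to $(1,1)$ and to $(0,1)$ gives
\[
x(w)=wP,\qquad y(w)=Pw+wQ.
\]
Hence $wPQ^n\equiv P^nwP\equiv0$ for $n\geq0$, and $Q^n\equiv P^n\equiv0$ for $n\geq1$.
\end{proof}

\subsection{Higher powers of $2$ and $3$}

Let $N=qM$, where $M>1$ is a power of $p$. Then $M=\varphi(N)/2$ and $\mu_p\subseteq\mu_M$. Every element of $\mu_M$ is a $p$-th power in $\mu_N$. Put $\nu=\epsilon\mu_M$. The set of primitive $N$-th roots of unity is $\nu\cup\nu^{-1}$, and
\[
S_N=\nu\cup\{b\},\qquad b=\begin{cases}\epsilon^{-1},&p=2,\\ \rho^{-1}\in\mu_M,&p=3.\end{cases}
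\]
The group $G=\mathrm{Gal}(k/\Q(\mu_q))$ is cyclic of order $M$. It preserves each coset of $\mu_M$ in $\mu_N$ and acts simply transitively on $\nu$. Fix a generator $g$ of $G$.

\begin{lem}\label{units}
The elements $\epsilon$ and $1-a$, $a\in\nu$, form a basis of $E/E^p$.
\end{lem}
\begin{proof}
There is one prime of $k$ above $p$, so $\dim E/E^p=M+1$ by the unit theorem. The given elements define a $G$-equivariant map $\F_p\oplus\F_p[\nu]\to E/E^p$. If its kernel is non-zero, it contains a non-zero invariant vector, because $G$ is a $p$-group. Now $\prod_{a\in\nu}(1-a)=1-\epsilon^M$. So $\epsilon^c(1-\epsilon^M)^d$ is a $p$-th power in $k$ for some integers $c,d$ that are not both divisible by $p$.

The number $1-\epsilon^M$ is $\sqrt p$ times a root of unity. If $p\nmid d$, it follows that $p^{1/(2p)}$ lies in a cyclotomic field. This is false, since $\Q(p^{1/(2p)})$ is not normal over $\Q$. If $p\mid d$, then $\epsilon$ is a $p$-th power in $k$, which is also false.
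\end{proof}

Let $C$ be a torsor under a finite abelian $p$-group, and let $F(C)$ be the space of functions $C\to\F_p$. Define $F^j(C)=\mathfrak a^jF(C)$, where $\mathfrak a$ is the augmentation ideal of the group. This filtration is preserved by every bijection of torsors that is compatible with an isomorphism of the groups. On $F(C\times C')=F(C)\otimes F(C')$ it is the tensor product filtration.

If $C$ is a coset of $\mu_M$, then $F(C)$ is free of rank one over $\F_p[\mu_M]\cong\F_p[X]/(X^M)$. So $F^j(C)/F^{j+1}(C)$ is a line for $0\leq j<M$, and $F^1(C)$ consists of the functions with sum zero. The $p$-group $G$ acts on functions by composition. It preserves the filtration and acts trivially on these lines, so
\begin{equation}\label{nil}
(g-1)F^j(C)\subseteq F^{j+1}(C).
\end{equation}

By Lemma \ref{units} there is a unique homomorphism $\lambda_0:E\to\F_p$ that takes the value $1$ at $1-\epsilon$ and vanishes on the other basis elements. For $0\leq j<M$ put
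\[
\lambda_j=(g-1)^j\lambda_0,\qquad \phi_j(a)=\lambda_j(1-a)\quad(a\in\nu).
\]
Every $\lambda_j$ vanishes on $\mu_N$.

\begin{lem}\label{filt}
Let $0\leq j<M$.

$(i)$ The functions $\phi_j,\cdots,\phi_{M-1}$ form a basis of $F^j(\nu)$.

$(ii)$ There is $\theta_j\in F^{j+1}(\mu_M)$ with $\theta_j(\eta)=\lambda_j(1-\eta)$ for all $\eta\neq1$.

$(iii)$ If $p=2$, the function $\eta\mapsto\lambda_j(1-\eta)$ on $\epsilon^2\mu_M$ lies in $F^{j+1}(\epsilon^2\mu_M)$.
\end{lem}
\begin{proof}
$(i)$ The function $\phi_0$ is supported at one point, so it freely generates $F(\nu)$ over $\F_p[G]$. Hence the functions $\phi_j=(g-1)^j\phi_0$ are linearly independent. By \eqref{nil} we have $\phi_j\in F^j(\nu)$, and this space has dimension $M-j$.

$(ii)$ Choose $\theta_0(1)$ so that $\theta_0$ has sum zero. Put $\theta_j=(g-1)^j\theta_0$ and use \eqref{nil}.

$(iii)$ For $j=0$ the sum of the values is $\lambda_0(1-\epsilon^{2M})=\lambda_0(2)$. This is zero because $2=-i(1+i)^2$. The general case follows from \eqref{nil}.
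\end{proof}

Put $u_j=\sum_{a\in\nu}\phi_j(a)e_a$. By Lemma \ref{filt} $(i)$,
\[
\F_p\langle e_{S_N}\rangle[t]=\F_p\langle u_0,\cdots,u_{M-1},e_b\rangle[t].
\]
We give $u_j$ level $j$, and we give $e_b$ and $t$ level $2M$. Let $x_j=\sigma_{\lambda_j}$. Let $y=\sigma_\lambda$, where $\lambda$ takes the value $1$ on every basis element in Lemma \ref{units}.

\begin{lem}\label{lead}
The following statements hold on $\F_p\langle e_{S_N}\rangle[t]$.

$(i)$ The operator $x_j$ raises the level by at least $j$. Its component of level $j$ is
\[
\overline x_j(w)=\begin{cases}wu_j,&p=2,\\ wu_j+\partial_j(w),&p=3,\end{cases}
\]
where $\partial_j$ is the derivation that kills $t$ and all $u_h$, and sends $e_b$ to $[u_j,e_b]$.

$(ii)$ The operator $y$ is homogeneous of level $2M$, and
\[
y(w)=\begin{cases}we_b+tw,&p=2,\\ e_bw-we_b+tw,&p=3.\end{cases}
\]
\end{lem}
\begin{proof}
$(i)$ Since $\lambda_j$ vanishes on $\mu_N$, formula \eqref{sigma} reads
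\[
x_j(w)=D_{\lambda_j}(w)+wu_j+\lambda_j(1-b)\,we_b.
\]
The last term raises the level by $2M>j$. Next,
\[
D_{\lambda_j}(u_h)=\sum_{a,a'\in\nu}\phi_h(a)\,\theta_j(a'/a)\,[e_{a'},e_a]+\sum_{a\in\nu}\phi_h(a)\,\lambda_j(a-b)\,[e_b,e_a].
\]
The map $(a,a')\mapsto(a,a'/a)$ from $\nu\times\nu$ to $\nu\times\mu_M$ is compatible with an automorphism of $\mu_M\times\mu_M$. By Lemma \ref{filt} $(ii)$, the function $\phi_h(a)\theta_j(a'/a)$ therefore lies in $F^{h+j+1}(\nu\times\nu)$. So every term of the first sum, written in the letters $u_0,\cdots,u_{M-1}$, has level greater than $h+j$. The second sum has level at least $2M>h+j$.

Finally,
\[
D_{\lambda_j}(e_b)=\Big[\sum_{a\in\nu}\lambda_j(1-a/b)\,e_a,\ e_b\Big].
\]
If $p=2$, the function $a\mapsto\lambda_j(1-a/b)$ lies in $F^{j+1}(\nu)$ by Lemma \ref{filt} $(iii)$. If $p=3$, it is a translate of $\phi_j$ by an element of $\mu_M$, so it is congruent to $\phi_j$ modulo $F^{j+1}(\nu)$. This proves $(i)$.

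$(ii)$ For $a\in\nu$ we have $\lambda(a)=\lambda(1-a)=1$, and hence $\lambda(1-a^{-1})=0$. So on primitive $N$-th roots of unity the function $\xi\mapsto\lambda(1-\xi)$ is invariant under $\mu_p$. Let $\eta\neq1$ have order $N/p^v$ with $v\geq1$. Then
\[
1-\eta=\prod_{\xi^{p^v}=\eta}(1-\xi),
\]
where $\xi$ runs over a union of $\mu_p$-cosets of primitive roots. Thus $\lambda(1-\eta)=0$ for every non-primitive $\eta$. In particular $\lambda(1-b)=0$ for both values of $p$.

We claim that $\lambda(s-r)=1$ for all distinct $r,s\in S_N$. For $a,a'\in\nu$, write $a-a'=a(1-a'/a)$, where $a'/a$ is not primitive. For $p=2$ the same argument applies to $a-b$. For $p=3$, write $b-a=b(1-a/b)$, where $\lambda(b)=0$ and $a/b\in\nu$.

It follows that $D_\lambda=\ad P$ with $P=\sum_{s\in S_N}e_s$. We also have $\sum_r\lambda(1-r)e_r=P-e_b$. The sum $\sum_r\lambda(r)e_r$ equals $P$ if $p=2$, and $P-e_b$ if $p=3$. Substituting in \eqref{sigma} gives the formula.
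\end{proof}

\begin{prop}\label{big}
$(i)$ If $p=2$, the map $O\to\F_2\langle e_{S_N}\rangle$ is surjective.

$(ii)$ If $p=3$, the image of $O_K$ in $\F_3\langle e_{S_N}\rangle[t]$ has dimension at least $(M+1)^K$.
\end{prop}
\begin{proof}
$(i)$ Modulo $t$, the operators $\overline x_0,\cdots,\overline x_{M-1},y$ are the right multiplications by the $M+1$ generators. By (c), the image of $O_K$ has the full dimension $(M+1)^K$.

$(ii)$ Define a linear map $\psi:\F_3\langle e_{S_N}\rangle[t]\to\F_3\langle e_{S_N}\rangle$ by $\psi(wt^n)=we_b^n$. We have
\[
\overline x_j(we_b)=we_bu_j+\partial_j(w)e_b+w[u_j,e_b]=\overline x_j(w)e_b,
\]
so $\psi\,\overline x_j=\overline x_j\,\psi$. By Lemma \ref{lead} $(ii)$ we also have $\psi\,y=y'\psi$, where $y'(w)=e_bw$.

We show that the images of $\overline x_0,\cdots,\overline x_{M-1},y'$ span all non-empty words in $u_0,\cdots,u_{M-1},e_b$. Let $w$ be a word without $e_b$, and let $w'$ be any word. Then
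\[
wu_j=\overline x_j(w),\qquad e_bw'=y'(w'),
\]
\[
wu_je_bw'=\overline x_j(we_bw')-we_b\big(\overline x_j(w')-u_jw'\big).
\]
The first identity covers the words without $e_b$. The other two cover the remaining words, by induction on the position of the first $e_b$.

By (b), the $(M+1)^K$ monomials of length $K$ in the $\overline x_j$ and $y'$, applied to $1$, span a space of dimension $(M+1)^K$. So they are linearly independent. They are the images under $\psi$ of the corresponding elements for the $\overline x_j$ and $y$, which are therefore independent too. Now apply (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{dim} we have $d_K=|S_N|^K$. Suppose first that $p=2$ or $N=3$. Let $B_K$ be the set of words of length $K$ in $e_{S_N}$. Propositions \ref{small} and \ref{big} $(i)$ verify the hypothesis of Proposition \ref{crit}. Both statements follow, since the resulting basis of $\cP_K$ lies in $\cH_K$.

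Suppose now that $N=3^n\geq9$. By Proposition \ref{big} $(ii)$ we can choose a set $B_K$ of $d_K$ monomials in $e_{S_N}$ and $t$ such that $O_K\to\F_3^{B_K}$ is surjective. By Proposition \ref{crit}, the algebra $\cP$ is spanned by the products $\tau^j\IM(w)$, where $w$ is a word in $S_N$. On the other hand,
\[
\sum_{a\in\nu}I(a)-I(b)=\log(1-\rho^{-1})-\log(1-\rho)=\frac{\pi i}3.
\]
By Lemma \ref{one}, $\tau$ is thus a linear combination of the $\IM(s)$, $s\in S_N$. The span of the $\IM(w)$ is closed under multiplication by the shuffle product formula, so it is all of $\cP$. In weight $K$ there are exactly $d_K$ such elements. Hence they form a basis of $\cP_K=\cH_K$.
\end{proof}

\subsection{Other values of $N$}

\begin{proof}[Proof of Theorem \ref{conv}]
By Lemma \ref{one}, such a set $S$ has $d_1$ elements. Since $\dim\cZ_2\leq\dim\cH_2$, it suffices to prove that $\dim\cH_2<d_1^2$. By \eqref{dim} we have $d_2=d_1^2-(\kappa-1)$, which settles the case $\kappa\geq2$. It remains to show that $\cH_2\neq\cP_2$ when $N=l^n$ for a prime $l\geq5$.

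The antisymmetrized coproduct gives a map $\cP_2\to\mathcal O(\mathcal U)_2\to\bigwedge^2\Gamma$. It is surjective because the Lie algebra of $\mathcal U$ is free. By Goncharov's formula \cite[Theorem 1.2]{gon2}, it sends $\IM(a,a')$, up to a common sign, to
\begin{equation}\label{wedge}
[1-a]\wedge[1-a']+[1-a']\wedge[a-a']+[a-a']\wedge[1-a],
\end{equation}
where $[0]=0$. This vanishes unless $a$ and $a'$ are distinct elements of $\mu_N-\{1\}$. In that case it is an alternating function of three classes $[1-\epsilon^{m_j}]$, with $N\nmid m_j$ and $m_1+m_2+m_3\equiv0\pmod N$.

The classes $[1-\epsilon^m]$ with $m\in(\Z/N\Z)^\times/\{\pm1\}$ form a basis of $\Gamma$. For an even function $f:\F_l^\times\to\Q$, let $\widehat f:\Gamma\to\Q$ be the linear form sending $[1-\epsilon^m]$ to $f(m)$. The distribution relations give
\[
\widehat f\big([1-\epsilon^{l^vm}]\big)=l^vf(m)\qquad(l\nmid m,\ 0\leq v<n).
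\]
Since $l\geq5$, we can choose $f$ non-constant. Then $\widehat 1\wedge\widehat f$ is a non-zero linear form on $\bigwedge^2\Gamma$.

If $m_1,m_2,m_3$ have the same $l$-adic valuation, then $\widehat1$ takes the same value on the three classes. Otherwise the smallest valuation occurs exactly twice, and the two corresponding classes have the same image under $(\widehat1,\widehat f)$. In both cases $\widehat1\wedge\widehat f$ kills \eqref{wedge}. So $\cH_2$ does not map onto $\bigwedge^2\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Take $p=3$. The elements $\sqrt{-3},\rho,2$ form a basis of $E/E^3$. Let $x,y,z$ be the operators attached to the dual basis, acting on $\F_3\langle e_\rho,e_{\rho^2},c\rangle$, where $c=e_{-1}$. Put $W=\F_3\langle e_\rho,e_{\rho^2}\rangle$, and let $P,Q\in W$ be as in the case $N=3$. Using $1+\rho=-\rho^2$ and $1+\rho^2=-\rho$, we find
\[
x(w)=D_x(w)+wP,\qquad y(w)=D_y(w)-Qw-wQ,\qquad z(w)=wc.
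\]
Here $D_x$ is $\ad P$ on $W$ and kills $c$, while
\[
D_y(c)=[c,Q],\qquad D_y(e_\rho)=-[c,e_\rho],\qquad D_y(e_{\rho^2})=[c,e_{\rho^2}].
\]
Modulo $c$, the operators $x$ and $y$ are those of \eqref{three}. For any word $v$ and any word $w\in W$, we get
\begin{equation}\label{last}
x(vcw)=vcPw+\cdots,\qquad y(vcw)=vc[Q,w]+\cdots.
\end{equation}
Each omitted word either has more letters $c$ than $vcw$, or has the same number and still ends in $cw$.

Let $W'\subseteq W$ be the subalgebra generated by the elements $(\ad Q)^nP$, $n\geq0$. The commutator of $\ad Q$ with left multiplication by $u$ is left multiplication by $[Q,u]$. So every element of $W'$ is obtained from $1$ by a polynomial in the operators $w\mapsto Pw$ and $w\mapsto[Q,w]$. Moreover $W'$ is stable under $\ad P$ and $\ad Q$, hence under $\ad e_{\rho^2}$. Therefore $\sum_ne_{\rho^2}^nW'$ is a subalgebra. It contains $P$ and $e_{\rho^2}$, so it is all of $W$. In particular
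\begin{equation}\label{elim}
W=W'+e_{\rho^2}W.
\end{equation}

Every word can be written as $w_0cw_1c\cdots cw_r$ with $w_j\in W$. Its \emph{shape} is the sequence of lengths $(|w_r|,\cdots,|w_0|)$. We order the shapes of a given weight by increasing $r$, and then in decreasing lexicographic order. We claim that for all homogeneous $w_0\in W$ and $w_1,\cdots,w_r\in W'$, the image of $O$ contains an element
\[
w_0cw_1c\cdots cw_r+(\text{terms of later shape}).
\]
For $r=0$ this follows from the proof of Proposition \ref{small}. To pass from $r-1$ to $r$, first apply $z$. Then apply the homogeneous polynomial that produces $w_r$ from $1$, with $x$ and $y$ in place of the two operators above. By \eqref{last}, all additional terms have later shape.

Let $B_K$ be the set of words of length $K$ without the subword $ce_{\rho^2}$. These are the words in which none of $w_1,\cdots,w_r$ begins with $e_{\rho^2}$. The claim and \eqref{elim} show, by descending induction on the shape, that $O_K\to\F_3^{B_K}$ is surjective. We have $|B_0|=1$, $|B_1|=3$ and $|B_K|=3|B_{K-1}|-|B_{K-2}|$, so $|B_K|=d_K$ by \eqref{dim}. Proposition \ref{crit} completes the proof.
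\end{proof}

\section{Calculations of unit cyclotomic multiple zeta values}

In this section we rewrite the operators in terms of the arguments of the series and prove Theorem \ref{four}. We then give some identities in weight two.

\begin{proof}[Proof of Theorem \ref{four}]
Let $N=4$ and work modulo $e_0$ and $t$. Put $a_0=0$ and $a_{K+1}=1$. Formula \eqref{sigma} becomes
\[
\sigma_\lambda(e_{a_1}\cdots e_{a_K})=\sum_{j=0}^K\sum_{r\in\mu_4}\big(\lambda(a_{j+1}-r)-\lambda(a_j-r)\big)\,e_{a_1}\cdots e_{a_j}e_re_{a_{j+1}}\cdots e_{a_K}.
\]
Nothing is inserted between two equal entries. So the words with $a_j=a_{j+1}$ for some $1\leq j\leq K$ span a stable subspace. We identify the quotient with $\F_2\langle v_1,v_2,v_3\rangle$ by sending a word with $a_{j+1}/a_j=i^{n_j}$ to $v_{n_1}\cdots v_{n_K}$. By \eqref{iter}, the monomials in the $v_n$ correspond exactly to the values in the theorem. It suffices to show that the image of $O_K$ in this quotient has dimension at least $2^K$. Then we can choose $B_K$ among these monomials and apply Proposition \ref{crit}.

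Put $c_n=\lambda(1-i^n)$, with indices modulo $4$. On the quotient,
\[
\sigma_\lambda(w)=\sum_nc_nv_nw+D(w),\qquad D(v_n)=\sum_{n'+n''\equiv n}(c_{n''}-c_{-n'})\,v_{n'}v_{n''},
\]
where $D$ is a derivation and $n,n',n''\in\{1,2,3\}$. Let $x$ and $y$ be the operators with $(c_1,c_2,c_3)=(1,0,1)$ and $(0,1,1)$. Their derivations are
\begin{align*}
D_x(v_1)&=[v_2,v_3], & D_x(v_2)&=0, & D_x(v_3)&=[v_2,v_1],\\
D_y(v_1)&=v_3v_2, & D_y(v_2)&=v_1^2+v_3^2, & D_y(v_3)&=v_2v_1.
\end{align*}
Use the generators $u=v_1+v_2+v_3$, $v_2$ and $v_3$, with levels $1$, $1$ and $0$. The lowest component of $x$ has level one, and it is
\[
w\longmapsto(u+v_2)w+[v_2,w]=uw+wv_2.
\]
The lowest component of $y$ has level zero. It is $w\mapsto v_3w+\overline D(w)$, where
\[
\overline D(u)=[v_3,u],\qquad\overline D(v_2)=[v_3,u+v_2],\qquad\overline D(v_3)=0.
\]
Both components preserve the ideal $(u)$. Modulo this ideal they are the right multiplications by $v_2$ and by $v_3$. By (c), the $2^K$ monomials of length $K$ in $x$ and $y$, applied to $1$, are linearly independent.
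\end{proof}

\begin{ex}
For $N=3$, the series product formula for $\zeta\binom1{\rho^2}^2$ gives
\[
\zeta\binom2\rho=2I(\rho,\rho)-2I(\rho^2,\rho).
\]
For $N=4$, we have $I(\pm i,\pm i)=\frac12\log^2(1\pm i)$. Let $\mathbf G$ be Catalan's constant. The classical values of the dilogarithm at $1/2$ and $(1-i)/2$ give
\[
I(i,-i)=\overline{I(-i,i)}=\frac{\log^22}8+\frac{\pi^2}{32}+i\Big(\mathbf G-\frac{3\pi\log2}8\Big).
\]
Since $\zeta\binom2i=-\pi^2/48+i\mathbf G$, we obtain
\[
\zeta\binom2i=\frac53I(i,i)+\frac13I(i,-i)-\frac23I(-i,i)-\frac43I(-i,-i).
\]
The denominators are odd, in agreement with Theorem \ref{main} $(ii)$.
\end{ex}

\begin{rem}\label{limit}
The series and shuffle product formulas give
\[
\zeta\binom{1,1}{\rho,\rho}+\zeta\binom{1,\ 1}{\rho^2,\rho^2}-\zeta\binom{1,\ 1}{\rho,\rho^2}-\zeta\binom{1,\ 1}{\rho^2,\rho}=\frac{\pi^2}6,
\]
\[
\zeta\binom{1,1}{i,i}+\zeta\binom{1,\ 1}{i,-1}-\zeta\binom{1,\ \ 1}{-1,-1}=\frac{\pi^2}{12}.
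\]
On the other hand, the integral combination
\[
I(\epsilon,\epsilon)+I(\epsilon^{-1},\epsilon^{-1})-I(\epsilon,\epsilon^{-1})-I(\epsilon^{-1},\epsilon)
\]
equals $-\pi^2/18$ for $N=3$ and $-\pi^2/8$ for $N=4$. It is thus $-\frac13$ times the first expression for $N=3$, and $-\frac32$ times the second for $N=4$. So if the set in Conjecture \ref{zhao} is a basis, the prime dividing $N$ occurs in the denominators already in weight two. Proposition \ref{crit} only produces bases for which this does not happen. A proof of Conjecture \ref{zhao}, even in its motivic form, therefore needs a further idea.
\end{rem}

\end{document}
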